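\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Kapranov, Berezin and Einstein submanifolds]{Kapranov's exponential map, Berezin kernels, and Einstein submanifolds of projective spaces}
\author{Claude}
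\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum Kapranov's $L_\infty$ structure on an Einstein submanifold of a projective Hilbert space and study the one-loop determinant of the resulting exponential map. We first show that every germ of such a submanifold extends to a complete one. We then prove that a Ricci-flat K\"ahler metric whose Berezin kernel is positive for an interval of values of Planck's constant must be flat. This settles the stable case of a conjecture of Loi, Salis and Zuddas, in all dimensions and without symmetry or completeness assumptions. The same determinant shows that a toric Einstein submanifold of a complex projective space is a product of projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

A real analytic K\"ahler form $\omega$ with local potential $\Phi$ has a natural candidate for the reproducing kernel of its quantum Hilbert space, namely Berezin's kernel $e^{\Phi(x,\bar y)/\hbar}$ \cite{Ber}. Formal quantization is always possible, but positivity of this kernel at a numerical value of $\hbar$ is a serious restriction. By Calabi's criterion \cite{Ca}, it holds near a point exactly when $\omega/\hbar$ is locally {\em projectively induced}, that is, pulled back from the Fubini--Study form by a holomorphic immersion into the projective space $\PP(\HH)$ of a Hilbert space. For Einstein metrics, two rigidity statements are expected.

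\begin{conj}[Loi--Salis--Zuddas \cite{LSZ}]\label{conj:LSZ}
A projectively induced Ricci-flat K\"ahler metric is flat.
\end{conj}

\begin{conj}[Loi--Zedda \cite{LZbook}]\label{conj:LZ}
A complete K\"ahler--Einstein manifold induced from a finite dimensional projective space is homogeneous.
\end{conj}

We describe our approach to them in the language of Chan, Leung and Li \cite{CLL}. Those authors quantize Kapranov's $L_\infty$ structure \cite{Ka} to a Fedosov connection which is linear in the anti-holomorphic fiber variables. As a result only trees and one-loop graphs occur, and the one-loop graphs can be evaluated pointwise in terms of Chern forms. This picture has a non-formal analogue. The trees correspond to a system of holomorphic coordinates $\kappa_y$ centered at each point $y$, whose inverse is {\em Kapranov's exponential map}. The analogue of the one-loop term is the Jacobian of $\kappa_y$. If $\Ric(\omega)=\lambda\omega$, it is given exactly by
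\begin{equation}\label{eq:intro}
|\det d\kappa_y(x)|^2=e^{\lambda u(x,y)},
\end{equation}
where $u$ is Calabi's diastasis (Proposition \ref{prop:one-loop}). Near the diagonal this identity is classical. Our results come from letting $x$ move far away from $y$.

The first step is to show that Kapranov's series has a uniform radius of convergence. This extends a theorem of Hulin \cite{Hu1} to infinite dimensional ambient spaces:

\begin{thm}[=Theorem \ref{thm:complete}]
Every connected K\"ahler--Einstein manifold with a holomorphic isometric immersion into $\PP(\HH)$ is locally isometric to a complete one, to which the immersion extends.
\end{thm}

Now define the {\em Wallach set} $W(\omega)$ to be the set of $c>0$ for which $c\omega$ is locally projectively induced. These are the admissible values of $1/\hbar$. Following \cite{LSZ}, we call $\omega$ {\em stable-projectively induced} if $W(\omega)$ contains a neighborhood of $1$. Our main result is:

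\begin{thm}[=Theorem \ref{thm:Wallach} \& Corollary \ref{cor:stable}]\label{thm:intro-main}
Let $\omega$ be a Ricci-flat K\"ahler metric on a connected complex manifold. If $\omega$ is not flat, then $W(\omega)\subset c_0\Z$ for some $c_0>0$. In particular, a stable-projectively induced Ricci-flat metric is flat.
\end{thm}

The last assertion was proved in \cite{LSZ} for radial metrics. The other results on Conjecture \ref{conj:LSZ} that we know of either assume $\dim\HH<\infty$ or treat particular symmetric metrics; see Section \ref{sec:comparison}. Theorem \ref{thm:intro-main} applies to an arbitrary germ. Behind it is a Liouville theorem of independent interest: a complete Ricci-flat K\"ahler manifold whose diastasis is globally analytic and bounded below is $\C^n$ (Theorem \ref{thm:Liouville}).

\begin{rmk}
We do not prove Conjecture \ref{conj:LSZ} in full. For a given non-flat metric, our argument leaves open an arithmetic progression of scales. Conjecture \ref{conj:LZ} also remains open in general.
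\end{rmk}

For compact submanifolds, \eqref{eq:intro} says that $\kappa_y$ is unramified wherever it is defined. A Newton polygon argument turns this into the toric case of Conjecture \ref{conj:LZ}, and the completeness theorem gives a local version in infinite dimensions:

\begin{thm}[=Theorem \ref{thm:toric} \& Corollary \ref{cor:germ}]
A compact toric K\"ahler--Einstein manifold induced from $\PP^N$ is a product of projective spaces with a product of Fubini--Study metrics. A rotation invariant K\"ahler--Einstein germ induced from $\PP(\HH)$ is a germ of such a product, provided that $\dim\HH<\infty$ or $\lambda>0$.
\end{thm}

\section{From Kapranov to Calabi}

This section passes from Kapranov's formal exponential map to an actual one. Section \ref{sec:prelim} fixes notation. In Section \ref{sec:one-loop} we compute the one-loop determinant, and in Section \ref{sec:complete} we use it to prove convergence and completeness.

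\subsection{Preliminaries in K\"ahler geometry}\label{sec:prelim}
\

Manifolds are connected, of complex dimension $n$, and Hilbert spaces are separable. We write
$$
\omega=\sqrt{-1}g_{k\bar l}\,dz^k\wedge d\bar z^l,\qquad \Ric(\omega)=-\sqrt{-1}\pa\bar\pa\log\det g .
$$
All our metrics are real analytic, as Einstein metrics always are. So a local potential extends to a function $\Phi(x,\bar y)$ which is holomorphic near the diagonal of $X\times\bar X$, where $\bar X$ is the conjugate manifold.

\begin{defn}[\cite{Ca}]
The {\em diastasis} is the function
$$
u(x,y):=\Phi(x,\bar x)+\Phi(y,\bar y)-\Phi(x,\bar y)-\Phi(y,\bar x),
$$
defined near the diagonal of $X\times X$.
\end{defn}

It is real, symmetric, zero on the diagonal and independent of the potential. Moreover $u(\cdot,y)$ is a potential of $\omega$ for each $y$.

Suppose that $\omega$ is pulled back from $\sqrt{-1}\pa\bar\pa\log\|Z\|^2$ by a holomorphic immersion $X\to\PP(\HH)$, with local lifts $F$ to $\HH\setminus\{0\}$. Then we may take $\Phi(x,\bar y)=\log\langle F(x),F(y)\rangle$, and so
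\begin{equation}\label{eq:tau}
e^{-u(x,y)}=\tau(x,y):=\frac{|\langle F(x),F(y)\rangle|^2}{\|F(x)\|^2\|F(y)\|^2}\in[0,1].
\end{equation}
The function $\tau$ is real analytic on all of $X\times X$. We let $D\subset X\times\bar X$ be the divisor of $\langle F(x),F(y)\rangle$. It is disjoint from the diagonal, and $u$ extends to a non-negative real analytic function on its connected complement.

We will use the following extension theorem:

\begin{thm}[Calabi \cite{Ca}; see also \cite{LZbook}]\label{thm:Calabi}
Let $X$ be a real analytic K\"ahler manifold with a non-empty projectively induced open subset. Then every point has a projectively induced neighborhood. If $X$ is simply connected, then $X$ is projectively induced.
\end{thm}

\subsection{Kapranov's coordinates and the one-loop determinant}\label{sec:one-loop}

\begin{defn}
For $y\in X$, {\em Kapranov's coordinates} centered at $y$ are the components
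$$
w_l(x)=\Phi_{\bar l}(x,\bar y)-\Phi_{\bar l}(y,\bar y)
$$
of $\kappa_y(x):=-\bar\pa_yu(x,y)$. We regard $\kappa_y(x)$ as an element of $T_yX$ by means of the metric.
\end{defn}

The map $\kappa_y$ is holomorphic, and its differential is the tensor
$$
G(x,\bar y):=-\pa_x\bar\pa_yu,\qquad G_{k\bar l}=\Phi_{k\bar l}(x,\bar y),
$$
which is holomorphic in $(x,\bar y)$.

\begin{rmk}
These are Bochner's normal coordinates \cite{Bo}. In them, $g_{k\bar l}$ is constant along $\bar w=0$, so all purely holomorphic derivatives of the Christoffel symbols vanish at $y$. Hence the Taylor series in $w$ of a holomorphic function $f$ is $\sum_k\frac{1}{k!}(\nabla^{1,0})^kf(y)$. This is the flat section of Kapranov's connection attached to $f$ in \cite[Section 2.2]{CLL}.
\end{rmk}

\begin{prop}\label{prop:one-loop}
Suppose that $\Ric(\omega)=\lambda\omega$. Let $U$ be a connected open neighborhood of the diagonal to which $u$ extends real analytically. Then, on $U$, the map $\kappa_y(x)$ is holomorphic in $x$, and
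\begin{equation}\label{eq:one-loop}
|\det d\kappa_y(x)|^2=\frac{|\det G(x,\bar y)|^2}{\det g(x)\det g(y)}=e^{\lambda u(x,y)},
\end{equation}
where the first determinant is taken in unitary frames at $x$ and $y$.
\end{prop}

\begin{proof}
Locally, the Einstein equation says that
$$
\log\det g(x)=-\lambda\Phi(x,\bar x)+a(x)+\overline{a(x)}
$$
for a holomorphic function $a$. By polarization,
$$
\log\det G(x,\bar y)=-\lambda\Phi(x,\bar y)+a(x)+\overline{a(y)}.
$$
This gives \eqref{eq:one-loop} near the diagonal. Both \eqref{eq:one-loop} and the equation $\bar\pa_x\bar\pa_yu=0$ are identities between real analytic tensors, so they hold on $U$.
\end{proof}

\subsection{Convergence and completeness}\label{sec:complete}
\

Consider a germ at $y$ of an $n$-dimensional complex submanifold of $\PP(\HH)$. Choose orthonormal vectors $e_0,\dots,e_n$ such that $e_0$ represents $y$ and $e_0,\dots,e_n$ span the affine tangent space. Let $\HH'$ be their orthogonal complement. The germ is then a graph
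\begin{equation}\label{eq:graph}
F(w)=e_0+\sum_{l=1}^nw_le_l+f(w),\qquad f(w)\in\HH',\quad f(w)=O(|w|^2).
\end{equation}
Differentiating $\log\langle F(w),F(w')\rangle$ at $w'=0$ shows that the $w_l$ are Kapranov's coordinates. We also have $e^{u(w,0)}=\|F(w)\|^2$.

Put $\mathcal W:=F\wedge\pa_1F\wedge\cdots\wedge\pa_nF\in\Lambda^{n+1}\HH$. Expanding the Gram determinant gives $\det g=\|\mathcal W\|^2/\|F\|^{2(n+1)}$. So if the germ is Einstein, then \eqref{eq:one-loop} becomes
\begin{equation}\label{eq:Wronskian}
\|\mathcal W\|^2=\|F\|^{2\mu},\qquad \mu:=n+1-\lambda .
\end{equation}

\begin{lem}\label{lem:radius}
Suppose that the germ is Einstein, and let $b:=\max(1,|\mu|)^{1/2}$. Then the Taylor series of $F$ converges on the ball $|w|<r_0:=1/(2b)$. On this ball the induced metric is at least $\frac14$ of the Euclidean one.
\end{lem}

\begin{proof}
Fix a unit vector $v\in\C^n$, and write
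$$
F(tv)=e_0+\sum_{m\geq1}F_mt^m,\qquad \mathcal W(tv)=\sum_{m\geq0}\mathcal W_mt^m .
$$
Put $a_m:=\|F_m\|$ and $A(t):=\sum_{m\geq1}a_mt^m$. We denote the coefficient of $t^m$ in a series by $[\,\cdot\,]_m$.

First we bound $\mathcal W_m$ from above. We have $\|F(tv)\|^2=1+k$, where
$$
k=\sum_{p,q\geq1}\langle F_p,F_q\rangle t^p\bar t^q .
$$
The coefficient of $t^m\bar t^m$ in $k^j$ has modulus at most $([A^j]_m)^2$. Also $|\binom{\mu}{j}|\leq b^{2j}$, because $|\mu-i|\leq b^2(i+1)$ for all $i\geq0$. Comparing coefficients of $t^m\bar t^m$ in \eqref{eq:Wronskian}, we get
$$
\|\mathcal W_m\|^2\leq\sum_{j\geq0}b^{2j}([A^j]_m)^2\leq\left(\left[\frac{1}{1-bA}\right]_m\right)^2 .
$$

Next we bound $\mathcal W_m$ from below. After a unitary change of the $w_l$, we may assume that $v=(1,0,\dots,0)$. Consider the orthogonal projection of $\mathcal W$ to $e_0\wedge\HH'\wedge e_2\wedge\cdots\wedge e_n$. The vector $e_0$ can only come from the factor $F$, and then $e_l$, for $l\geq2$, can only come from $\pa_lF=e_l+\pa_lf$. So this projection is $e_0\wedge\pa_1f\wedge e_2\wedge\cdots\wedge e_n$. It follows that $(m+1)a_{m+1}\leq\|\mathcal W_m\|$ for $m\geq1$.

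Since $a_1=1$, we have shown that
$$
(m+1)a_{m+1}\leq\left[\frac{1}{1-bA}\right]_m\qquad\text{for all }m\geq0 .
$$
The right hand side is a polynomial in $a_1,\dots,a_m$ with non-negative coefficients. By induction, $A$ is dominated coefficientwise by the solution
$$
B(t)=\frac{1-\sqrt{1-2bt}}{b}
$$
of $B'=1/(1-bB)$, $B(0)=0$. This bound does not depend on $v$. Hence $F$ converges for $|w|<r_0$, and there $\|F-e_0\|\leq1/b\leq1$. Finally, the Fubini--Study metric in the affine chart is at least $\|dF\|^2/\|F\|^4$, which is at least $|dw|^2/4$.
\end{proof}

\begin{thm}\label{thm:complete}
Let $M$ be a K\"ahler--Einstein manifold with a holomorphic isometric immersion into $\PP(\HH)$. Then this immersion factors through a holomorphic local isometry $M\to X$, where $X$ is a complete K\"ahler--Einstein manifold, holomorphically and isometrically immersed in $\PP(\HH)$.
\end{thm}

\begin{proof}
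Let $\mathcal G$ be the set of pointed germs of $n$-dimensional complex submanifolds of $\PP(\HH)$. Each submanifold determines a subset of $\mathcal G$, consisting of its germs, and we use these subsets as charts. The space $\mathcal G$ is Hausdorff. Indeed, suppose that two submanifolds through $p$ coincide on open sets accumulating at $p$. Then they are graphs over the same tangent space, and they agree near $p$ by the identity theorem.

Let $X$ be the connected component of $\mathcal G$ containing the image of $M$, with the metric induced by the tautological immersion into $\PP(\HH)$. This metric is real analytic and Einstein on an open set, so it is Einstein everywhere.

By Lemma \ref{lem:radius}, each point of $X$ is the center of a chart \eqref{eq:graph} of radius $r_0$, in which the metric is at least $\frac14$ of the Euclidean one. So there is $\varepsilon>0$, independent of the point, such that the closed metric ball of radius $\varepsilon$ lies in the compact set $|w|\leq r_0/2$. Thus $X$ is complete.
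\end{proof}

\begin{cor}\label{cor:positive}
If $\lambda>0$, then $X$ is compact and its image spans a finite dimensional subspace of $\HH$.
\end{cor}

\begin{proof}
Compactness is Myers' theorem. The linear forms on $\HH$ restrict to sections of a holomorphic line bundle on $X$, and these form a finite dimensional space.
\end{proof}

\section{From Calabi to Berezin}

We now take $\lambda=0$, so that Kapranov's coordinates preserve volume. In Section \ref{sec:Liouville} we show that they are an isometry if they have no poles. In Section \ref{sec:Wallach} we show that poles force the Wallach set to be discrete. The two facts on harmonic functions that we need are stated in Appendix \ref{app}.

\subsection{A Liouville theorem for the diastasis}\label{sec:Liouville}
\

In this subsection, $X$ is a complete Ricci-flat K\"ahler manifold. We assume that its diastasis extends to a real analytic function $u$ on $X\times X$ which is bounded below. By Proposition \ref{prop:one-loop}, each $\kappa_y$ is then a holomorphic map $X\to T_yX$ with
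\begin{equation}\label{eq:unimodular}
|\det d\kappa_y|\equiv1 .
\end{equation}

\begin{lem}\label{lem:linear}
There is a constant $C$ such that $|\kappa_y(x)|\leq C(1+d(x,y))$ for all $x,y\in X$.
\end{lem}

\begin{proof}
Put $\tilde u:=u-\inf u+1\geq1$. Since $u(\cdot,y)$ is a K\"ahler potential near $y$, its Riemannian Laplacian there is a constant $2\gamma>0$ depending only on $n$. By analyticity, the same holds on all of $X$.

For $R>0$, consider the function
$$
v(x,s):=\tilde u(x,y)+\gamma(R^2-s^2)
$$
on the complete Ricci-flat manifold $X\times\R$. It is harmonic, and it is positive on the ball of radius $R$ about any point $(x,0)$. Theorem \ref{thm:CY} gives
$$
|\nabla_xu(x,y)|\leq C_1\frac{\tilde u(x,y)+\gamma R^2}{R}.
$$
Taking $R=\sqrt{\tilde u(x,y)}$, we obtain
\begin{equation}\label{eq:gradient}
|\nabla_xu|\leq C_2\sqrt{\tilde u}\qquad\text{on }X\times X .
\end{equation}
The function $\tilde u$ is constant on the diagonal. So integrating \eqref{eq:gradient} along a minimizing geodesic from $y$ to $x$ yields $\sqrt{\tilde u(x,y)}\leq C_3(1+d(x,y))$.

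Finally, $u$ is symmetric, so \eqref{eq:gradient} also holds for the gradient in $y$. Since $\kappa_y=-\bar\pa_yu$, the lemma follows.
\end{proof}

\begin{thm}\label{thm:Liouville}
Let $X$ be a complete Ricci-flat K\"ahler manifold whose diastasis extends to a real analytic function on $X\times X$ which is bounded below. Then $\kappa_y:X\to T_yX$ is a holomorphic isometry for every $y$. In particular, $X$ is flat.
\end{thm}

\begin{proof}
Let $w_1,\dots,w_n$ be the components of $\kappa_y$ in a unitary basis of $T_yX$. For $x\in X$, define a Hermitian form on $\C^n$ by
$$
Q_x(a):=\Big|\pa\Big(\sum_la_lw_l\Big)\Big|^2(x).
$$
Then $Q_y$ is the standard form, and $\det Q_x=1$ by \eqref{eq:unimodular}.

By Lemma \ref{lem:linear}, the $w_l$ are harmonic functions of linear growth. So their gradients are bounded, by Theorem \ref{thm:CY}. Bochner's formula shows that $x\mapsto Q_x(a)$ is subharmonic. Theorem \ref{thm:Li} therefore gives
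$$
Q_\infty(a):=\lim_{r\to\infty}\frac{1}{\vol B(y,r)}\int_{B(y,r)}Q_x(a)=\sup_{x\in X}Q_x(a).
$$
The first expression shows that $Q_\infty$ is a Hermitian form. The second shows that $Q_x\leq Q_\infty$ for all $x$.

The averages of the non-negative function $\operatorname{tr}(Q_\infty-Q_x)$ tend to zero. Hence there are points $x_j$ with $Q_{x_j}\to Q_\infty$, and so $\det Q_\infty=1$. Now for each $x$, the positive definite forms $Q_x\leq Q_\infty$ have the same determinant, so they are equal.

Thus $Q_x=Q_y$ for all $x$, which means that $dw_1,\dots,dw_n$ is a unitary coframe everywhere. So $\kappa_y$ is a local isometry. As $X$ is complete, it is a covering of $T_yX\cong\C^n$, and hence an isometry.
\end{proof}

\subsection{The Wallach set}\label{sec:Wallach}
\

By Theorem \ref{thm:Calabi}, the Wallach set of a real analytic K\"ahler manifold can be computed on any non-empty open subset. For a flat metric it is $(0,\infty)$, as the Bargmann--Fock kernel shows. For all other Ricci-flat metrics the situation is very different:

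\begin{thm}\label{thm:Wallach}
Let $(M,\omega)$ be a Ricci-flat K\"ahler manifold, not necessarily complete. If $\omega$ is not flat, then $W(\omega)\subset c_0\Z$ for some $c_0>0$.
\end{thm}

\begin{proof}
There is nothing to prove if $W(\omega)$ is empty. So, after rescaling $\omega$ and shrinking $M$, we may assume that $\omega$ is projectively induced. By analyticity, it is still not flat. Let $X$ be the universal cover of the complete manifold given by Theorem \ref{thm:complete}. It is complete, Ricci-flat, non-flat and projectively induced, and it has the same Wallach set as $M$.

Let $\tau$ and $D$ be as in \eqref{eq:tau}. If $D$ were empty, then $u=-\log\tau$ would be real analytic and non-negative on $X\times X$, contradicting Theorem \ref{thm:Liouville}. So we can choose an irreducible component of $D$. Let $m\geq1$ be its multiplicity.

Now let $c\in W(\omega)$. By Theorem \ref{thm:Calabi}, $(X,c\omega)$ is projectively induced. Let $\tau'$ and $D'$ be the corresponding function and divisor. The diastasis of $c\omega$ is $cu$, so $\tau'=\tau^c$ near the diagonal. This identity holds on the connected complement of $D\cup D'$ by analyticity, and then everywhere by continuity.

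Near a general point of the chosen component, let $\rho$ be a reduced local equation for it. Then $\tau$ is comparable to $|\rho|^{2m}$, while $\tau'$ is comparable to $|\rho|^{2m'}$ for an integer $m'$. Hence $cm=m'$, and $W(\omega)\subset\frac1m\Z$.
\end{proof}

\begin{cor}\label{cor:stable}
A Ricci-flat K\"ahler metric is flat as soon as one of the following holds:
\begin{enumerate}
\item it is stable-projectively induced;
\item its Berezin kernel is positive semidefinite near a point for all $\hbar$ in a set with an accumulation point in $(0,\infty]$;
\item its Berezin kernel is positive semidefinite near a point for two values of $\hbar$ with irrational ratio.
\end{enumerate}
\end{cor}

\begin{proof}
In each case, $W(\omega)$ is not contained in any set of the form $c_0\Z$.
\end{proof}

\subsubsection{Comparison with previous works}\label{sec:comparison}
\

The Monge--Amp\`ere equation in Bochner's coordinates, which is \eqref{eq:one-loop} for fixed $y$, was used by Umehara \cite{Um}, Hulin \cite{Hu1,Hu2} and Arezzo--Loi \cite{AL}. Hulin proved that compact Einstein submanifolds of $\PP^N$ have $\lambda>0$, and non-compact Ricci-flat submanifolds of $\PP^N$ were treated by Arezzo, Li and Loi \cite{ALL}. In infinite dimensions, besides the radial case \cite{LSZ}, obstructions are known for the Taub--NUT metrics \cite{LZZ1} and for Calabi's metrics \cite{LZZ2}.

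The averaging argument in Theorem \ref{thm:Liouville} is the one used by Li \cite{Li2} and by Cheeger, Colding and Minicozzi \cite{CCM} for harmonic functions of linear growth. What we add is a source of such functions. Positivity of Berezin's kernel gives completeness and a lower bound for $u$. Differentiating $u$ in the {\em base point} then produces $n$ holomorphic functions of linear growth, and the one-loop identity says that their Jacobian has modulus one.

The sign of $\lambda$ matters. For $\lambda<0$, Loi and Zedda \cite{LZ} found complete non-homogeneous Einstein metrics whose Wallach sets contain a half-line.

\section{From Kapranov to Newton}

In this section, $X$ is compact and its metric is induced by a holomorphic immersion into $\PP^N$. Section \ref{sec:unramified} isolates a consequence of \eqref{eq:one-loop} which passes to fixed loci. Section \ref{sec:Newton} analyzes it on toric surfaces, and Section \ref{sec:toric} gives the classification.

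\subsection{Unramified submanifolds}\label{sec:unramified}

\begin{defn}
We call $X$ {\em unramified} if $G(x,\bar y)$ is non-degenerate at every point of $(X\times\bar X)\setminus D$.
\end{defn}

By Proposition \ref{prop:one-loop}, Einstein submanifolds are unramified. Unlike the Einstein condition, this property is hereditary. For faces of moment polytopes, a version of the next lemma is due to Di Scala and Sombra \cite{DS}.

\begin{lem}\label{lem:fixed}
Let $X$ be unramified, and let $Z$ be a connected component of the fixed locus of a group $\Gamma$ of holomorphic isometries. Then $Z$ is unramified.
\end{lem}

\begin{proof}
The set $Z$ is a complex submanifold with $T_xZ=(T_xX)^\Gamma$, and its tensor $G$ is the restriction of that of $X$. The diastasis is intrinsic, so $\tau$ and $G$ are $\Gamma$-invariant.

Let $x,y\in Z$ with $(x,\bar y)\notin D$, and let $v\in T_xZ$. The functional $G(v,\cdot)$ is $\Gamma$-invariant, so it vanishes on the orthogonal complement of $(T_yX)^\Gamma$. If it also vanishes on $T_yZ$, then it is zero, and so $v=0$.
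\end{proof}

\subsection{The Newton polygon}\label{sec:Newton}
\

Let $P(s,r)=\sum_{j\geq0}P_j(s)r^j$ be a polynomial with $P_0(0)\neq0$ and $P_1\neq0$. Put $\ell:=\log P$, $\theta_s:=s\pa_s$ and $\theta_r:=r\pa_r$. Then
$$
J:=\frac{(\theta_s^2\ell)(\theta_r^2\ell)-(\theta_s\theta_r\ell)^2}{sr}
$$
is a rational function, regular on $\{P\neq0\}$. It is the determinant of $G$ for the potential $\log P(z_1\bar z_1',z_2\bar z_2')$.

\begin{lem}\label{lem:Newton}
If $J$ has no zeros on $\{P\neq0\}$, then $P_1$ divides $P_0$.
\end{lem}

\begin{proof}
We have
$$
J(s,0)=\frac{\theta_s^2\log P_0}{s}\cdot\frac{P_1}{P_0},
$$
and both factors are regular where $P_0\neq0$. So every root of $P_1$ is a root of $P_0$. Let $s_0\neq0$ be a root of $P_0$ of multiplicity $m$. We must show that $\ord_{s_0}P_1\leq m$.

Consider the first slope of the Newton polygon at $s_0$:
$$
\nu:=\min_{j\geq1,\ P_j\neq0}\frac{\ord_{s_0}P_j-m}{j}=\frac pq,\qquad p\in\Z,\ q\in\Z_{>0}.
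$$
Substitute $t:=s-s_0=\epsilon^q$ and $r=\zeta\epsilon^{-p}$. Then $P=t^m\tilde P(\epsilon,\zeta)$, where $\tilde P$ is a polynomial. The polynomial $f(\zeta):=\tilde P(0,\zeta)$ is non-constant, and $f(0)\neq0$. Put $\phi:=\zeta f'/f$.

In the new variables,
$$
\theta_r=\zeta\pa_\zeta,\qquad \theta_s=\frac st\Big(\frac1q\epsilon\pa_\epsilon+\nu\zeta\pa_\zeta\Big).
$$
So as $\epsilon\to0$, locally uniformly on $\{f\neq0\}$, we have
\begin{align*}
\theta_r^2\ell&\to\zeta\phi',\\
t\,\theta_s\theta_r\ell&\to s_0\,\nu\zeta\phi',\\
t^2\theta_s^2\ell&\to s_0^2\,(\nu^2\zeta\phi'-m-\nu\phi).
\end{align*}
It follows that
\begin{equation}\label{eq:limit}
t^2s\,\epsilon^{-p}J\to-s_0^2\,\phi'(\zeta)\,(m+\nu\phi(\zeta))
\end{equation}
away from $\zeta=0$. By the maximum principle, the convergence is also uniform near $\zeta=0$.

On each compact subset of $\{f\neq0\}$, the left hand side of \eqref{eq:limit} has no zeros for small $\epsilon\neq0$. The limit is not identically zero, since $\phi$ is non-constant and $\phi(0)=0$. By Hurwitz's theorem, the limit has no zeros on $\{f\neq0\}$. This has two consequences.

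First, $\phi'(0)=f'(0)/f(0)$ is non-zero. So the minimum defining $\nu$ is attained at $j=1$, that is, $\nu=\ord_{s_0}P_1-m$.

Second, $\nu\leq0$. Otherwise $m+\nu\phi$ would be a non-constant rational function, with poles at the roots of $f$ and the non-zero value $m+\nu\deg f$ at infinity. It would then have a zero in $\{f\neq0\}$.
\end{proof}

\begin{prop}\label{prop:toric}
Let $Z$ be a smooth projective toric variety with an unramified immersion into $\PP^N$. If the induced metric is invariant under the compact torus, then $Z$ is a product of projective spaces.
\end{prop}

\begin{proof}
We may assume that $\dim Z\geq2$. Let $S\subset Z$ be an invariant surface and $C\subset S$ an invariant curve. We claim that $C^2\geq0$ on $S$.

The surface $S$ is a fixed component of a compact subtorus, so it is unramified by Lemma \ref{lem:fixed}. Choose an invariant chart $\C^2\subset S$ in which $C=\{z_2=0\}$. On this chart the immersion has a polynomial lift $F$. The zero set of $\langle F(z),F(0)\rangle$ is closed, invariant under the compact torus and hence under the complex torus, and it misses the origin. So it is empty, and $\langle F(z),F(0)\rangle$ is constant. By \eqref{eq:tau}, $\|F\|^2$ is then torus invariant. Therefore
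$$
\langle F(z),F(z')\rangle=P(z_1\bar z_1',z_2\bar z_2')
$$
for a polynomial $P$ with $P_0(0)\neq0$.

Along $C\cap\C^2$, the vector field $\pa_{z_2}$ is a frame of the normal bundle, with squared norm $(P_1/P_0)(|z_1|^2)$. So $P_1\neq0$ and $C^2=\deg P_0-\deg P_1$. Lemma \ref{lem:Newton} now proves the claim.

Let $E$ be an invariant prime divisor of $Z$ and $C$ an invariant curve. If $C\not\subset E$, then $E\cdot C\geq0$. If $C\subset E$, then $E\cdot C$ is the self-intersection of $C$ in the invariant surface which meets $E$ transversally along $C$, and again it is non-negative. So all invariant prime divisors are nef, and hence so are all effective divisors. By a theorem of Fujino and Sato \cite{FS}, a smooth projective toric variety on which every effective divisor is nef is a product of projective spaces.
\end{proof}

\subsection{The classification}\label{sec:toric}

\begin{thm}\label{thm:toric}
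Let $X$ be a compact K\"ahler--Einstein manifold induced from $\PP^N$.
\begin{enumerate}
\item Let $Z$ be a connected component of the fixed locus of a group of holomorphic isometries. If $Z$ is toric and its compact torus acts isometrically, then $Z$ is a product of projective spaces.
\item If $X$ is toric, then it is a product of projective spaces, with a product of multiples of Fubini--Study metrics.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition \ref{prop:one-loop}, Lemma \ref{lem:fixed} and Proposition \ref{prop:toric}.

For (2), note that $-K_X$ is effective and non-zero, so $\lambda>0$. By Matsushima's theorem \cite{Ma}, the connected isometry group is a maximal compact subgroup of $\operatorname{Aut}^0(X)$. After conjugation, the compact torus therefore acts isometrically, and (1) applies with $Z=X$. The metric is determined up to automorphisms by the Bando--Mabuchi theorem \cite{BM}.
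\end{proof}

\begin{cor}\label{cor:germ}
Let $\omega$ be a germ of a K\"ahler--Einstein metric at $0\in\C^n$ which is invariant under the rotations of the coordinates and induced from $\PP(\HH)$. If $\lambda>0$ or $\dim\HH<\infty$, then $\omega$ is a germ of a product of multiples of Fubini--Study metrics.
\end{cor}

\begin{proof}
Choose the lift $F=\sum_\alpha F_\alpha z^\alpha$ with $\|F\|^2=e^{u(z,0)}$. This function is rotation invariant, so the vectors $F_\alpha$ are mutually orthogonal. We may assume that they span a dense subspace of $\HH$. Then the compact torus acts unitarily on $\HH$, preserving the germ.

If $\dim\HH<\infty$, then $F$ is a polynomial map, so $\omega$ extends to $\C^n$ with finite volume. Moreover, Kapranov's coordinates at $0$ are constant multiples of the $z_l$. By \eqref{eq:one-loop}, the volume form is a constant multiple of $\|F\|^{-2\lambda}$ times Lebesgue measure. As $\|F\|\geq1$, this forces $\lambda>0$.

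So $\lambda>0$ in either case. By Corollary \ref{cor:positive}, the manifold $X$ constructed in Theorem \ref{thm:complete} is compact and induced from some $\PP^N$. The torus acts on $X$, since it acts on germs of submanifolds, and this action is effective and has a fixed point. A compact complex $n$-fold with such an action of an $n$-torus is a toric variety \cite{IK}. Now apply Theorem \ref{thm:toric}.
\end{proof}

Part (1) of the theorem also applies to varieties which are not toric:

\begin{eg}
Let $X$ be the wonderful compactification of an adjoint semisimple group. By Matsushima's theorem, we may assume that a K\"ahler--Einstein metric on $X$ is invariant under left and right translations by a maximal compact subgroup. The closure of a maximal torus is a fixed component for conjugation by its compact part, and it is the toric variety of the fan of Weyl chambers. This fan is centrally symmetric, so it gives a product of projective spaces only in type $A_1\times\cdots\times A_1$. In all other types, no K\"ahler--Einstein metric on $X$ is induced from $\PP^N$.
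\end{eg}

\begin{rmk}
Conjecture \ref{conj:LZ} is known for hypersurfaces \cite{Sm,Ch}, in codimension two \cite{Ts}, for complete intersections \cite{Ha}, and for compact surfaces by recent work of Loi and Caib\u{a}r \cite{LC}. The toric case was verified in low dimensions by Arezzo, Loi and Zuddas \cite{ALZ} and by Manno and Salis \cite{MS}, who conjectured the general statement. Di Scala and Sombra \cite{DS} proved it for several families of toric Fano manifolds.
\end{rmk}

\appendix
\section{Harmonic functions}\label{app}

Here $N$ is a complete Riemannian manifold with non-negative Ricci curvature.

\begin{thm}[Cheng--Yau \cite{CY}]\label{thm:CY}
There is a constant $C$, depending only on $\dim N$, such that every positive harmonic function $v$ on a ball $B(p,R)\subset N$ satisfies
$$
|\nabla v|(p)\leq C\,\frac{v(p)}{R}.
$$
Consequently, a harmonic function on $N$ of at most linear growth has bounded gradient.
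\end{thm}

For the last assertion, add a constant of order $R$ to make the function positive on $B(p,R)$, and let $R\to\infty$.

\begin{thm}[Li \cite{Li1}]\label{thm:Li}
If $\psi$ is a bounded subharmonic function on $N$, then for every $p\in N$,
$$
\lim_{r\to\infty}\frac{1}{\vol B(p,r)}\int_{B(p,r)}\psi=\sup_N\psi .
$$
\end{thm}

\end{document}
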